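\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\short}{\mathrm{short}}
\newcommand{\tall}{\mathrm{tall}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{A direct approach to complexity one quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karshon and Tolman that determines
the orbit space of a complexity one Hamiltonian torus action on a compact
connected symplectic manifold. The reduced spaces of a local model are
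surfaces of revolution, and nearby two dimensional reduced spaces of the
manifold are identified by a tubular neighbourhood projection in
Euclidean space.
\end{abstract}

\maketitle

%-------------------------------------------------------------------------
\section{Introduction}

This note concerns a theorem of Karshon and Tolman \cite{KT20}. The orbit
space of a compact connected Hamiltonian $T$ manifold of complexity one
is the product of the momentum polytope with a closed surface, with the
surface collapsed to a point over part of the boundary of the polytope.
If it is collapsed over the entire boundary, the orbit space is a sphere.
This accounts for examples of Buchstaber and Terzi\'c \cite{BT16,BT19}.
S\"uss \cite{Suss} independently treated smooth projective varieties,
and Ayzenberg \cite{Ay} and Ayzenberg and Masuda \cite{AM} obtained
related results for actions that need not be Hamiltonian.

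The proof in \cite{KT20} takes two results from the classification of
complexity one spaces, \cite[Proposition~2.2]{KT03} and
\cite[Lemma~5.7]{KT01}. The main difficulty is in the first. It rests on
\cite[Corollary~9.8]{KT01}, which says that the two dimensional reduced
spaces form a locally trivial bundle. To reach that corollary one singles
out the exceptional orbits, shows that their complement in the quotient
is a manifold with corners, fixes charts called grommets around them, and
extends the trivializations given by the grommets to a ``flattening'' of
the quotient.

We prove the theorem from the local normal form, the convexity theorem,
and textbook topology. The new step is the proof of local triviality
(Proposition~\ref{prop:local}). We map the quotient to a Euclidean space
so that one reduced space becomes a smooth surface, and we project the
neighbouring reduced spaces onto that surface. Nothing is differentiated
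in the direction of the polytope, so corners cause no trouble. We need no
description of the exceptional orbits, and no connections or flows.
The proof also dispenses with the openness of the momentum map and with
the analysis of the faces of the polytope in \cite{KT20}.

Several ingredients are known, although we prove them here. The invariant
monomial, its use as a coordinate, and the dichotomy in
Lemmas~\ref{lem:short} and~\ref{lem:chart} come from \cite{KT01}, as does
the idea of leaving this coordinate unchanged near finitely many orbits.
The surfaces in Lemma~\ref{lem:revolution} are called Kummer shapes in
mechanics; see \cite{HV}. Proposition~\ref{prop:local} combines the usual
proof that a compact manifold embeds in Euclidean space
\cite[Chapter~1]{Hirsch} with the proof of Ehresmann's theorem by
retraction onto a fibre \cite[Theorem~9.3]{Voisin}. One could instead
appeal to Siebenmann's theorem on proper topological submersions
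\cite{Sieb}, which is much deeper. The passage from local triviality to
the theorem follows \cite{KT03,KT20,Suss}.

%-------------------------------------------------------------------------
\section{Background and main result}

Throughout, a torus $T$ acts on a compact connected symplectic manifold
$M$ of dimension $2n$ with momentum map $\mu\colon M\to\ft^*$, and the
action has \textbf{complexity one}. As explained in
Appendix~\ref{app:ham}, we may take this to mean that the action is
effective and $\dim T=n-1$. Then $\Delta:=\mu(M)$ has non-empty interior
in $\ft^*$.

Write $X=M/T$, a compact metrizable space, and let
$\mubar\colon X\to\Delta$ be induced by $\mu$. Its fibres
$M_\beta:=\mubar^{-1}(\beta)$ are the \textbf{reduced spaces}.
A point $\beta\in\Delta$ is \textbf{short} if $M_\beta$ is a single point
and \textbf{tall} otherwise; thus $\Delta=\Delta_\short\sqcup\Delta_\tall$.
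A function on an open subset of $X$ is \textbf{smooth} if its pullback to
$M$ is smooth.

\begin{Theorem}[Convexity \cite{Atiyah,GS82}] \label{thm:convexity}
The set $\Delta$ is a convex polytope, and each fibre of $\mu$ is connected.
\end{Theorem}

We will often use the following consequence of the compactness of $X$:
\begin{equation} \label{tube}
\text{every neighbourhood of $M_\beta$ in $X$ contains $M_\gamma$
for all $\gamma$ close to $\beta$.}
\end{equation}

\medskip\noindent\textbf{Reduced spaces of a local model.}

Fix an orbit $o\in M_\beta$, with stabilizer $H$. The local normal form
(Appendix~\ref{app:lnf}) identifies a neighbourhood of $o$ in $X$ with a
neighbourhood of the central orbit in $Y/T$, where
$$ Y=T\times_H(\fh^0\times\C^\ell),\qquad
   \mu_Y([\tau,\nu,z])=\beta+\nu+Ax,\qquad
   x=(|z_1|^2,\dots,|z_\ell|^2). $$
Here $H\subset(S^1)^\ell$, we have split $\ft^*=\fh^0\oplus\fh^*$, and
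$A\colon\R^\ell\to\fh^*$ is given by
$\langle Ax,v\rangle=\frac12\,x\cdot v$ for $v\in\fh\subset\R^\ell$.

Counting dimensions gives $\ell=\dim H+1$. So $(S^1)^\ell/H$ is a circle,
and $H$ is the kernel of a character
$\lambda\mapsto\lambda^\xi=\prod\lambda_j^{\xi_j}$ with
$0\ne\xi\in\Z^\ell$. Hence $\fh=\xi^\perp$, and $A$ is onto with kernel
$\R\xi$. Call $o$ \textbf{mixed} if $\xi$ has entries of both signs.
If $o$ is not mixed, choose the sign of $\xi$ so that all $\xi_j\geq0$.

For $\gamma\in\ft^*$ write $\gamma-\beta=\nu(\gamma)+Ac(\gamma)$, where
$\nu(\gamma)\in\fh^0$ and $c(\gamma)\in\R^\ell$ depend linearly on
$\gamma-\beta$. The level set $\mu_Y^{-1}(\gamma)$ is then given by
$$ \nu=\nu(\gamma),\qquad x=c(\gamma)+t\xi, $$
where $t$ ranges over the interval
$I_\gamma:=\{t\in\R \mid c_j(\gamma)+t\xi_j\geq0\text{ for all }j\}$.
Put
$$ P(z)=\prod_{\xi_j>0}z_j^{\,\xi_j}\prod_{\xi_j<0}\overline z_j^{\,|\xi_j|},
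 \qquad
 p_\gamma(t)=\prod_{\xi_j\neq0}\bigl(c_j(\gamma)+t\xi_j\bigr)^{|\xi_j|}. $$
Since $P(\lambda z)=\lambda^\xi P(z)$ for $\lambda\in(S^1)^\ell$, we may
regard $P$ as a smooth function on $Y/T$. The polynomial $p_\gamma$ is
positive in the interior of $I_\gamma$ and vanishes at its endpoints.

\begin{Lemma} \label{lem:revolution}
The map $(t,P)$ is a homeomorphism from $Y_\gamma:=\mu_Y^{-1}(\gamma)/T$
onto the surface of revolution
$\{(t,w)\in I_\gamma\times\C \mid |w|^2=p_\gamma(t)\}$.
\end{Lemma}

\begin{proof}
Fixing $t\in I_\gamma$ fixes $z$ up to the action of $(S^1)^\ell$, and
this action moves $P(z)$ around the whole circle $|w|^2=p_\gamma(t)$.
Suppose that $P(\lambda z)=P(z)$. If $P(z)\ne0$, then $\lambda\in H$.
If $P(z)=0$, then $z_j=0$ for some $j$ with $\xi_j\neq0$, and by altering
$\lambda_j$ we can arrange that $\lambda\in H$ without changing
$\lambda z$. So the map is a continuous bijection. It is proper, because
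a bound on $t$ bounds $z$; hence it is a homeomorphism.
\end{proof}

\begin{Lemma} \label{lem:short}
Suppose that $o\in M_\beta$ is mixed. Then $\beta$ is short and lies in
$\partial\Delta$, and for every $\gamma\in\Delta$ close to $\beta$ the
space $M_\gamma$ is a point or a two-sphere.
\end{Lemma}

\begin{proof}
Every $I_\gamma$ is compact, and $I_\beta=\{0\}$. By
Lemma~\ref{lem:revolution}, every non-empty $Y_\gamma$ is a point or a
two-sphere, and $Y_\beta$ is a point. So $o$ is isolated in the connected
space $M_\beta$, and $M_\beta=\{o\}$. By \eqref{tube}, for
$\gamma\in\Delta$ close to $\beta$, the model identifies $M_\gamma$ with
a non-empty compact open subset of $Y_\gamma$, hence with all of $Y_\gamma$.

Since $\xi$ has entries of both signs, there is a vector
$v\in\xi^\perp=\fh$ whose entries are all positive. Then
$\langle\mu_Y-\beta,v\rangle=\frac12\,x\cdot v\geq0$. So
$\langle\gamma-\beta,v\rangle\geq0$ for all $\gamma\in\Delta$ close to
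$\beta$, and $\beta\in\partial\Delta$.
\end{proof}

Let $B$ be any subset of $\ft^*$. A function of $(\gamma,w)$ on an open
subset of $B\times\C$ is \textbf{smooth along fibres} if its partial
derivatives of all orders $\geq 0$ in the real and imaginary parts of $w$
exist and are jointly continuous in $(\gamma,w)$.

\begin{Lemma} \label{lem:chart}
Suppose that $o\in M_\beta$ is not mixed. Then there are an open
neighbourhood $U$ of $o$ in $X$ and a smooth function $w\colon U\to\C$,
vanishing at $o$, with the following properties.
\begin{enumerate}
\item[(a)] $(\mubar,w)$ is a homeomorphism from $U$ onto $B\times D$,
where $B\subset\ft^*$ and $D\subset\C$ is an open disc.
\item[(b)] In these coordinates, every smooth function on $X$ is smooth
along fibres on the set where $w\neq0$.
\end{enumerate}
In particular, $\beta$ is tall.
\end{Lemma}

We call $(U,w)$ a \textbf{chart centred at $o$}.

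\begin{proof}
For $\gamma\in\mu_Y(Y)$, the interval $I_\gamma$ is a closed ray on which
$p_\gamma$ increases strictly from $0$ to $\infty$. So, by
Lemma~\ref{lem:revolution},
$$ (\mubar_Y,P)\colon Y/T\to\mu_Y(Y)\times\C $$
is a continuous bijection. When $\gamma$ stays bounded, so do
$\nu(\gamma)$ and $c(\gamma)$; then $t\in I_\gamma$ is bounded below, and
a bound on $|P|^2=p_\gamma(t)$ bounds $t$ above. So the map is proper,
hence a homeomorphism. For (a), take $w=P$ and let $U$ be the preimage of
a small open product neighbourhood of $(\beta,0)$.

Where $w\neq0$, the factors of $p_\gamma(t)$ are positive, so
$p_\gamma'(t)>0$. By the implicit function theorem, the solution $t$ of
$p_\gamma(t)=|w|^2$ is locally the restriction of a smooth function on an
open subset of $\ft^*\times\C$. Choose $k$ with $\xi_k>0$ and a local
branch $\theta$ of $\arg w$. The orbit with coordinates $(\gamma,w)$
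contains the point $[1,\nu(\gamma),z]$, where
$$ z_k=e^{i\theta/\xi_k}\sqrt{c_k(\gamma)+t\xi_k}\,,\qquad
   z_j=\sqrt{c_j(\gamma)+t\xi_j}\quad(j\neq k). $$
If $\xi_j>0$, the radicand is positive and $z_j$ is smooth in
$(\gamma,w)$. If $\xi_j=0$, then $z_j$ is a continuous function of
$\gamma$ alone. Thus $(\nu(\gamma),z)$ is smooth along fibres, and (b)
follows from the chain rule.
\end{proof}

By these two lemmas, an orbit in $M_\beta$ is mixed exactly if $\beta$ is
short.

\medskip\noindent\textbf{Projecting onto a reduced space.}

\begin{Proposition} \label{prop:local}
Every tall point $\beta$ has a neighbourhood $K$ in $\Delta$ for which
there exist a closed connected surface $S$ and a homeomorphism
$(\mubar,r)\colon\mubar^{-1}(K)\to K\times S$.
\end{Proposition}

\begin{proof}
Cover $M_\beta$ by finitely many charts $(U_i,w_i)$, centred at distinct
orbits $o_1,\dots,o_m\in M_\beta$. By \eqref{tube}, these charts also
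cover $M_\gamma$ for all $\gamma\in\Delta$ close to $\beta$, so each such
$M_\gamma$ is a closed connected surface.

The open sets $U_i\smallsetminus\{o_j\mid j\neq i\}$ still cover
$M_\beta$. Choose smooth functions $\rho_i\geq0$ on $X$, supported in
these sets, whose sum is $1$ near $M_\beta$; they are obtained by
averaging a partition of unity on $M$. Define a smooth map
$$ F=(\rho_1,\rho_1w_1,\dots,\rho_m,\rho_mw_m)\colon X\to(\R\times\C)^m. $$
We claim that
\begin{equation} \label{claim}
\text{in the $i$th chart, $F$ is smooth along fibres near every
$q\in M_\beta\cap U_i$.}
\end{equation}
If $q\neq o_i$, then $w_i(q)\neq0$ and Lemma~\ref{lem:chart}(b) applies.
Near $o_i$, the functions $\rho_j$ with $j\neq i$ vanish, so
$F=(0,\dots,0,1,w_i,0,\dots,0)$. This proves \eqref{claim}.

Let $a_1,b_1,\dots,a_m,b_m$ be the coordinates on $(\R\times\C)^m$, and
let $g_i=b_i/a_i$ on the set $\{a_i>0\}$. Then $g_i\circ F=w_i$ wherever
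$\rho_i>0$. Therefore $F$ is injective on $M_\beta$. Moreover,
$S:=F(M_\beta)$ is a compact connected smooth surface in
$(\R\times\C)^m$: the set $S\cap\{a_i>0\}$ is parametrized by
$w_i\mapsto F(\beta,w_i)$, which is smooth by \eqref{claim} and has the
smooth left inverse $g_i$. Let $\Pi$ be a smooth retraction of a tubular
neighbourhood of $S$ onto $S$, and put
$$ r=\Pi\circ F. $$
This map is defined near $M_\beta$ and agrees with $F$ on $M_\beta$.

The map $(\mubar,r)$ is injective near each $q\in M_\beta$. To see this,
choose $i$ with $\rho_i(q)>0$, and express $g_i\circ r$ in the $i$th
chart as a function $f(\gamma,w)$, defined near $q$. It is smooth along
fibres by \eqref{claim}, and $f(\beta,w)=w$. So $q$ has a neighbourhood
$B'\times D'$, with $D'$ a disc, on which
$\|\partial_wf-\mathrm{Id}\|\leq\frac12$, where $\partial_w$ denotes the
real differential in $w$. By the mean value inequality, $f(\gamma,\cdot)$
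is injective on $D'$ for every $\gamma\in B'$.

It follows that $(\mubar,r)$ is injective on $\mubar^{-1}(K)$ for a small
enough compact neighbourhood $K$ of $\beta$ in $\Delta$. Otherwise there
would be pairs $q_k\neq q_k'$ with equal images and with
$\mubar(q_k)\to\beta$. A subsequence would converge to a pair
$q,q'\in M_\beta$ with $F(q)=F(q')$. Then $q=q'$, contradicting
injectivity near $q$.

For $\gamma\in K$, the map $r\colon M_\gamma\to S$ is thus a continuous
injection between closed connected surfaces. Its image is closed, and is
open by invariance of domain, so it is all of $S$. Hence
$(\mubar,r)\colon\mubar^{-1}(K)\to K\times S$ is a continuous bijection of
compact Hausdorff spaces.
\end{proof}

\medskip\noindent\textbf{The quotient.}

\begin{Theorem}[Karshon--Tolman \cite{KT20}] \label{thm:main}
Let $M$ be a compact connected symplectic $2n$-manifold with a Hamiltonian
$T$ action of complexity one and momentum polytope $\Delta$. For some
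closed connected oriented surface $\Sigma$, the quotient $M/T$ is
homeomorphic to the space obtained from $\Delta\times\Sigma$ by collapsing
$\{\beta\}\times\Sigma$ to a point for each $\beta\in\Delta_\short$.
The homeomorphism carries $\mubar$ to the projection to $\Delta$.
In addition:
\begin{itemize}
\item[(i)] if $\Delta_\short\neq\emptyset$, then $\Sigma$ is homeomorphic
to $S^2$;
\item[(ii)] if $\Delta_\short=\partial\Delta$ and $n\geq2$, then $M/T$ is
homeomorphic to $S^{n+1}$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:short}, $\Delta_\tall$ contains the interior of the
convex set $\Delta$, so it is star-shaped about any interior point.
By Proposition~\ref{prop:local}, $\Delta_\tall$ is open in $\Delta$, and
over it $\mubar$ is a locally trivial bundle whose fibre is a closed
connected surface $\Sigma$. A fibre bundle over a contractible, locally
compact, separable metric space is trivial \cite[Corollary~11.6]{Steenrod};
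the structure group here is the homeomorphism group of $\Sigma$ with the
compact-open topology. So there is a homeomorphism
$$ \varphi\colon\Delta_\tall\times\Sigma\to\mubar^{-1}(\Delta_\tall) $$
that takes $\{\gamma\}\times\Sigma$ to $M_\gamma$.

Extend $\varphi$ to $\Delta\times\Sigma$ by sending $\{\beta\}\times\Sigma$
to the point $M_\beta$ when $\beta$ is short. The extension is continuous
over tall points because $\Delta_\tall$ is open, and over short points by
\eqref{tube}. As a continuous surjection of compact Hausdorff spaces, it
is a quotient map $\Delta\times\Sigma\to X$, and it makes exactly the
stated identifications.

To orient $\Sigma$, use Sard's theorem to choose a regular value $\gamma$
of $\mu$ in the interior of $\Delta$. The orbits in $M_\gamma$ have finite
stabilizers, so their models have $\ell=1$, with $H$ acting freely on
$\C\smallsetminus\{0\}$. Hence only finitely many orbits in $M_\gamma$
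are not free. The free ones form a symplectic surface, by symplectic
reduction \cite{MW}. So $\Sigma\cong M_\gamma$ is orientable after
finitely many points are removed, and therefore is orientable.

A short point is a limit of interior points of $\Delta$. These are tall,
so Lemma~\ref{lem:short} gives (i).

In (ii), $\partial\Delta\neq\emptyset$, so $\Sigma\cong S^2$. Identify
$(\Delta,\partial\Delta)$ with $(D^{n-1},S^{n-2})$. The continuous
surjection
$$ D^{n-1}\times S^2\to S^{n+1},\qquad
   (u,y)\mapsto\bigl(u,\sqrt{1-|u|^2}\;y\bigr) $$
is a quotient map that makes the same identifications as $\varphi$.
Hence $X\cong S^{n+1}$.
\end{proof}

\begin{Remark}
The condition $n\geq2$ in (ii) is tacit in \cite{KT20}, and it is
necessary. If $n=1$, the action is trivial, $\Delta$ is a point,
$\Delta_\short=\partial\Delta=\emptyset$, and $M/T=M$ can have any genus.
\end{Remark}

We also recover the criterion of \cite{KT20} in terms of weights, by
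essentially the argument given there.

\begin{Corollary} \label{cor:weights}
Let $n\geq2$. Suppose that the isotropy weights are in general position:
at each fixed point, any $n-1$ of the $n$ weights are linearly
independent. Then $M/T$ is homeomorphic to $S^{n+1}$.
\end{Corollary}

\begin{proof}
We must show that each $\beta\in\partial\Delta$ is short. Choose
$0\neq v\in\ft$ such that $\langle\mu,v\rangle$ attains its minimum on
$\mu^{-1}(\beta)$. This connected set then lies in one component $Z$ of
the fixed set of $\exp(\R v)$. The component $Z$ is a compact invariant
symplectic submanifold, of dimension $2k$, say. It contains a $T$ fixed
point, namely a minimum of a generic component of $\mu|_Z$. The $k$
weights tangent to $Z$ at that point lie in the hyperplane annihilating
$v$. By hypothesis, $k\leq n-2$ and these weights are independent. So the
quotient of $T$ that acts effectively on $Z$ has dimension at least $k$.
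Each local model for this effective action has $\ell\leq\dim H$, hence
$H=(S^1)^\ell$, and distinct orbits in such a model have distinct momentum
values. Thus $M_\beta$ is discrete. Being connected, it is a point.
\end{proof}

%-------------------------------------------------------------------------
\section{Examples}

In the first three examples the circle acts linearly on $\C^2$, and
$\beta=0$.

\begin{enumerate}
\item
For the weights $(1,1)$ we have $\xi=(1,-1)$ and $P=z_1\overline z_2$.
The reduced space at $\gamma\geq0$ is the round sphere
$t^2+|w|^2=\gamma^2$, which shrinks to a point at $\gamma=0$.

\item
For the weights $(1,-1)$ we have $\xi=(1,1)$ and $P=z_1z_2$. The reduced
spaces are the surfaces $t=\sqrt{\gamma^2+|w|^2}$. The function
$t=\frac12(|z_1|^2+|z_2|^2)$ is smooth on $\C^2$ but is not differentiable
in $w$ at $(\gamma,w)=(0,0)$. This is why Lemma~\ref{lem:chart}(b)
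excludes $w=0$, and why each centre $o_i$ is kept out of the supports of
the other cutoff functions in Proposition~\ref{prop:local}.

\item
For the weights $(1,0)$ we have $\xi=(0,1)$ and $P=z_2$, and $0$ is a tall
boundary point. The lift in the proof of Lemma~\ref{lem:chart} is
$z=(\sqrt{2\gamma},w)$. It is smooth along fibres, although it is not
differentiable in $\gamma$ at $0$.

\item
On the Grassmannian of two-planes in $\C^4$, the weights at the fixed
point spanned by the first two axes are $e_3-e_1$, $e_4-e_1$, $e_3-e_2$,
and $e_4-e_2$. The only linear relation among them involves all four, and
the other fixed points are similar. By Corollary~\ref{cor:weights}, the
quotient is $S^5$, as was first shown in \cite{BT16}.
\end{enumerate}

%-------------------------------------------------------------------------
\appendix

\section{Hamiltonian $T$ actions} \label{app:ham}

Let a torus $T$ with Lie algebra $\ft$ act symplectically on a connected
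symplectic manifold $(M,\omega)$. A momentum map is an invariant map
$\mu\colon M\to\ft^*$ with $d\langle\mu,v\rangle=-\iota(v_M)\omega$ for
all $v\in\ft$, where $v_M$ is the vector field generated by $v$. Thus
$\langle\mu,v\rangle$ is constant exactly if $v_M=0$. Consequently, if $N$
is the kernel of the action, the affine span of $\mu(M)$ is a translate of
the dual of the Lie algebra of $T/N$. The complexity is
$\frac12\dim M-\dim(T/N)$, and $\partial\Delta$ denotes the boundary of
$\Delta$ in its affine span. Replacing $T$ by $T/N$ and translating $\mu$
changes neither the orbit space nor the reduced spaces. Afterwards the
action is effective, and the convex set $\Delta$ has non-empty interior
in $\ft^*$.

\section{Local normal form} \label{app:lnf}

We use the following part of the theorem of Guillemin and Sternberg
\cite{GS84} and Marle \cite{Marle}.

\begin{Theorem}
Let $T$ act effectively on a connected symplectic manifold $M$ with
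momentum map $\mu$. Consider an orbit with stabilizer $H$ and momentum
value $\beta$. Let $\fh^0\subset\ft^*$ be the annihilator of the Lie
algebra $\fh$ of $H$, and fix a splitting $\ft^*=\fh^0\oplus\fh^*$.
Then there exist an injective homomorphism $H\to(S^1)^\ell$, with weights
$\eta_1,\dots,\eta_\ell\in\fh^*$, and an equivariant diffeomorphism from
an invariant open neighbourhood of the orbit onto an invariant open
neighbourhood of the central orbit $\{[\tau,0,0]\}$ in
$$ Y=T\times_H(\fh^0\times\C^\ell), $$
which takes the orbit to the central orbit and $\mu$ to
$$ \mu_Y([\tau,\nu,z])=\beta+\nu+\tfrac12\sum_{j=1}^\ell|z_j|^2\eta_j . $$
\end{Theorem}

Here $H$ acts trivially on $\fh^0$ and through $(S^1)^\ell$ on $\C^\ell$,
and $T$ acts on the first factor. In particular,
$Y/T=\fh^0\times(\C^\ell/H)$ and $\frac12\dim M=\dim T-\dim H+\ell$.

%-------------------------------------------------------------------------
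\end{document}
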